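# The adiabatic determinant and its periodicity from one 2×2 matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melrose and Rochon constructed a multiplicative determinant on the star-product extension of the $2n$-fold Schwartz loop group of smoothing operators. They proved that the associated determinant line bundle satisfies Bott periodicity. We give short proofs of both theorems, for all $n$, without quantizing the parameters or taking an adiabatic limit. The period that has to be computed is the $n$-th power of the trace of one $2\times2$ matrix. Only the first-order term of that trace matters, and Stokes' formula gives it.

## 1. Introduction

### The theorems

Let $X$ be a closed manifold of positive dimension, let $E\to X$ be a nonzero complex vector bundle, and let $n\ge1$. We identify $u=(t_1,\tau_1,\dots,t_n,\tau_n)\in\mathbb R^{2n}$ with $(c_1,\dots,c_n)\in\mathbb C^n$ by
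$$c_j=it_j-\tau_j .$$
This preserves the orientation of each plane. Formal power series in $\varepsilon$, with operator-valued functions of $u$ as coefficients, are multiplied by the associative Moyal product
$$
\begin{aligned}
f*g&=\exp\Big(\frac{i\varepsilon}{2}\sum_j(\partial_{t_j}\partial_{\tau_j'}-\partial_{\tau_j}\partial_{t_j'})\Big)f(u)g(u')\Big|_{u'=u}\\
&=fg+\frac{i\varepsilon}{2}\{f,g\}+O(\varepsilon^2).
\end{aligned}\tag{1}
$$
Inverses of series are always $*$-inverses.

Let $\mathcal A=\mathcal S(\mathbb R^{2n};\Psi^{-\infty}(X;E))$. Let $G$ be the group of invertible elements of $1+\mathcal A[[\varepsilon]]$, with the coefficientwise topology. This is the group $G^{-\infty}_{\mathrm{sus}(2n)}(X;E)[[\varepsilon]]$ of [MR1]. Put
$$
I(f)=\int\operatorname{Tr}f(u)\,du\in\mathbb C[[\varepsilon]],\qquad
\alpha=(2\pi)^{-n}\,[\varepsilon^n]\,I(g^{-1}*dg),
$$
where $[\varepsilon^n]$ extracts the coefficient of $\varepsilon^n$. Thus $\alpha$ is a one-form on $G$.

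**Theorem A** ([MR1, Theorem 1]). *The group $G$ is connected, and*
$$\det\nolimits_a(g)=\exp\int_1^g\alpha$$
*is independent of the path. It is a smooth homomorphism $G\to\mathbb C^*$ whose winding number generates $H^1(G;\mathbb Z)\cong\mathbb Z$.*

This is the same function as the adiabatic determinant of [MR1, §3.4].

For an operator or a complex number $T$, define
$$
\Phi_0(T)=T,\qquad
\Phi_k(T;c_1,\dots,c_k)=\begin{pmatrix}c_k&\Phi_{k-1}^*\\ \Phi_{k-1}&-\bar c_k\end{pmatrix},\qquad \Phi=\Phi_n .
$$
Let $M\to B$ be a fibration of compact manifolds with closed fibres of positive dimension. Let $D\in\Psi^1(M/B;E,F)$ be an elliptic family of numerical index zero, and put $D_n(u)=\Phi(D;u)$.

For $y\in B$, let $\mathcal A_y$ and $G_y$ be the algebra and group above for the bundle $2^{n-1}(E\oplus F)$ on the fibre over $y$. Let $\mathcal P_y$ consist of the series in $D_{n,y}+\mathcal A_y[[\varepsilon]]$ whose leading term is invertible for every $u$. The group $G_y$ acts freely and transitively on $\mathcal P_y$ from the right (see §4.1). The *adiabatic determinant bundle* is the associated line bundle
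$$\operatorname{Det}_a(D_n)=\mathcal P\times_{\det_a}\mathbb C .$$
So a local section $S$ of $\mathcal P$ gives a frame $[S]$, and $[S*g]=\det_a(g)[S]$.

**Theorem B** ([MR1, Theorem 2]). *For every $n\ge 1$, the smooth line bundle $\operatorname{Det}_a(D_n)$ is isomorphic to Quillen's determinant bundle $\operatorname{Det}(D)$.*

The results of [MR1] on eta invariants are separate and are not treated here.

### Earlier proofs

Melrose and Rochon prove Theorem A by replacing (1) with an operator product for real $\varepsilon>0$, controlled uniformly as $\varepsilon\downarrow0$. They identify the resulting group with a group of Hilbert space operators, expand its Fredholm determinant in $\varepsilon$, and remove the divergent terms. For Theorem B they quantize $D_n$ in a mixed isotropic and product-type pseudodifferential calculus. They compare low eigenspaces using the harmonic oscillator, and then take an adiabatic limit of line bundles. I know of no other proof of Theorem B.

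For $n=1$ there is a direct approach to Theorem A: expand $\alpha$ and recognize the form $\operatorname{Tr}(g^{-1}dg)^3$. See Mickelsson [Mi, Theorem 1] and [MR2, §4]. For general $n$, the paper [MR2] refers back to [MR1]. Periods of this kind are also the subject of the algebraic index theorem [F, NT], which is a considerably deeper result.

### What is new

The contribution is the proof. We write down a generator of $\pi_1(G)$ in the formal algebra by a recursion, each step of which multiplies the integral of $I(g^{-1}*dg)$ by the same series $2\pi\varepsilon+O(\varepsilon^2)$. The coefficient of $\varepsilon^n$ is therefore found without computing any term of (1) beyond the Poisson bracket. Our recursion also has the same shape as the one defining $D_n$. Theorem B then follows from the same number, two straight-line homotopies and a partition of unity.

The proof needs no isotropic or product-type calculus, oscillator spectrum, asymptotic expansion of determinants, or index theorem. It uses standard facts about elliptic operators on closed manifolds, and classical Bott periodicity. The latter says nothing about star products, and [MR1] also needs it to know that $H^1(G)$ is cyclic.

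Several ideas are borrowed. Defining a determinant by integrating a trace is the method of de la Harpe and Skandalis [HS]. Checking a formula on the Bott generator and using multiplicativity is the strategy of Atiyah and Singer [AS]; see [ENN] for a version in deformation quantization. The matrices $\Phi$ are the Clifford matrices of [ABS].

## 2. Preliminaries

### 2.1 The formal calculus

We use three elementary properties of (1).

**(a)** The product is local in $u$. If $f,f'$ depend on one set of the variables $c_j$, and $g,g'$ depend on a disjoint set, then
$$(f\otimes g)*(f'\otimes g')=(f*f')\otimes(g*g').$$

**(b)** A series is invertible exactly when its leading term is invertible for the pointwise product. Indeed, $*$-multiplying on either side by that pointwise inverse gives $1+O(\varepsilon)$, which is inverted by a geometric series.

**(c)** We have $I(f*g)=I(fg)=I(g*f)$ if $f,g\in\mathcal A[[\varepsilon]]$. The same holds for smooth matrix-valued series if one of them has compact support. To see this, integrate by parts to move all derivatives onto $g$. The operator in the exponent of (1) becomes zero.

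For a two-parameter family $g(s,\theta)$ in $G$, the expression
$$\partial_s(g^{-1}*\partial_\theta g)-\partial_\theta(g^{-1}*\partial_sg)$$
is a $*$-commutator. Hence, by (c), the form $I(g^{-1}*dg)$ is closed. Also by (c),
$$
I\big((g*h)^{-1}*d(g*h)\big)=I(g^{-1}*dg)+I(h^{-1}*dh).\tag{2}
$$

A *matrix loop* on $\mathbb R^{2k}$ is a smooth $2\pi$-periodic family $U(\theta)$ of invertible elements of $C^\infty(\mathbb R^{2k};M_N(\mathbb C))[[\varepsilon]]$ such that $\dot U=\partial_\theta U$ is supported in a fixed compact set. Homotopies of matrix loops are required to keep $\dot U$ supported in one compact set. For a matrix loop, or a smooth loop in $G$, put
$$
w(U)=\frac1{2\pi i}\int_0^{2\pi}I(U^{-1}*\dot U)\,d\theta\in\mathbb C[[\varepsilon]].
$$
By (c), $w$ is unchanged when a matrix loop is multiplied on either side by an invertible series independent of $\theta$.

A choice of $N$ orthonormal smooth sections embeds $M_N(\mathbb C)$ in $\Psi^{-\infty}(X;E)$ and preserves traces. If $U$ is a matrix loop on $\mathbb R^{2n}$, then $U(\theta)*U(0)^{-1}$ equals $1$ outside a compact set. Extended by the identity, it is a loop in $G$ with the same $w$. Since $I(g^{-1}*dg)$ is closed, $w$ is homotopy invariant both for loops in $G$ and for matrix loops on $\mathbb R^{2n}$.

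### 2.2 The topological input

For a locally compact space $Y$, let $K^{-1}(Y)$ be the group of based homotopy classes of maps from the one-point compactification of $Y$ to $GL_\infty(\mathbb C)$. Put $p_0=\operatorname{diag}(1,0)$.

**Bott periodicity** ([AB]; [At, Chapter II]). *Let $p:\mathbb C\to M_2(\mathbb C)$ be a continuous family of rank-one projections, equal to $p_0$ outside a compact set, whose range is a line bundle of degree $\pm1$ on $S^2$. Then multiplication by $[p]-[p_0]$, namely*
$$
[g]\longmapsto\big[(1+p_0\otimes(g-1))^{-1}(1+p\otimes(g-1))\big],\tag{3}
$$
*is an isomorphism $K^{-1}(Y)\to K^{-1}(Y\times\mathbb C)$.*

We recall the standard consequence for $G$. By (b), $G$ is the product, as a space, of $\varepsilon\mathcal A[[\varepsilon]]$ and the group $G_0$ of pointwise invertible elements of $1+\mathcal A$. The group $G_0$ is open in $1+\mathcal A$. It is closed under pointwise inversion because $(1+f)^{-1}=1-f+f(1+f)^{-1}f$.

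Truncating in an eigenbasis of a Laplacian and cutting off at large $|u|$ approximates the identity map of $\mathcal A$, uniformly on compact sets. So spheres and homotopies in $G_0$ can be deformed linearly into finite matrices equal to $1$ for large $|u|$. This gives $\pi_j(G)=K^{-1}(\mathbb R^{j+2n})$, and hence
$$
\pi_0(G)=0,\qquad \pi_1(G)=K^{-1}\big((0,2\pi)\times\mathbb C^n\big)\cong\mathbb Z.\tag{4}
$$
A generator of $\pi_1(G)$ is obtained by applying (3) $n$ times to $e^{i\theta}$.

## 3. Proof of Theorem A

Choose $\psi\in C_c^\infty(\mathbb C)$ with $\psi\ge0$ and $\psi(0)=1$. For $c=it-\tau$, set
$$
a=\frac{c}{\sqrt{|c|^2+\psi^2}},\qquad b=\frac{\psi}{\sqrt{|c|^2+\psi^2}},\qquad
W=\begin{pmatrix}a&b\\ b&-\bar a\end{pmatrix}.
$$
The matrix $W$ is pointwise unitary, so its $*$-inverse is $W^*+O(\varepsilon)$. We have $b(0)=1$. Outside a compact set, $b=0$ and $a=c/|c|$.

**Lemma 1.** *The series $q=p_0-W^{-1}*p_0*W$ has compact support, and*
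$$I(q)=2\pi\varepsilon+O(\varepsilon^2).$$

*Proof.* Outside a compact set $W$ is diagonal and commutes with $p_0$, so $q=0$ there.

The series $q$ is the commutator $(p_0W)*W^{-1}-W^{-1}*(p_0W)$. Pointwise commutators have zero matrix trace, so (1) gives
$$
\operatorname{Tr}q=i\varepsilon\operatorname{Tr}\{p_0W,W^*\}+O(\varepsilon^2)
=i\varepsilon\big(\{a,\bar a\}+\{b,b\}\big)+O(\varepsilon^2).
$$
Here $\{b,b\}=0$. By Stokes' formula on a large disc,
$$
\int\{a,\bar a\}\,dt\,d\tau=\int da\wedge d\bar a=\oint a\,d\bar a=-2\pi i .\qquad\square
$$

Define matrices $U_k(\theta)$ of size $2^k$, in the variables $c_1,\dots,c_k$, by
$$
U_0=e^{i\theta},\qquad U_k=V^{-1}*W(c_k)*V,\quad\text{where } V=\begin{pmatrix}U_{k-1}&0\\0&1\end{pmatrix}.
$$
The entries of $W$ act here as scalar blocks. By (a),
$$
U_k=\begin{pmatrix}a(c_k)&b(c_k)\,U_{k-1}^{-1}\\ b(c_k)\,U_{k-1}&-\overline{a(c_k)}\end{pmatrix}.\tag{5}
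$$

**Lemma 2.** *Each $U_k$ is a matrix loop, and*
$$
w(U_n)=I(q)^n=(2\pi\varepsilon)^n+O(\varepsilon^{n+1}).\tag{6}
$$
*The loop $U_n(\theta)*U_n(0)^{-1}$ generates $\pi_1(G)$.*

*Proof.* Put $Z=\dot U_{k-1}*U_{k-1}^{-1}$, so that $\dot V*V^{-1}=p_0\otimes Z$. The product rule and (a) give
$$
\begin{aligned}
U_k^{-1}*\dot U_k&=V^{-1}*\big(p_0\otimes Z-W^{-1}*(p_0\otimes Z)*W\big)*V\\
&=V^{-1}*(q\otimes Z)*V .
\end{aligned}
$$
By induction this has compact support. By (c) and Fubini's theorem, its integrated trace is $I(q)I(Z)$. Thus $w(U_k)=I(q)\,w(U_{k-1})$. Since $w(U_0)=1$, Lemma 1 gives (6).

The last assertion concerns only leading terms, so set $\varepsilon=0$. Put
$$
g_k=U_k(\theta)U_k(0)^{-1},\qquad
\Gamma=V(\theta)V(0)^{-1}=1+p_0\otimes(g_{k-1}-1).
$$
Then
$$
g_k=V(0)^{-1}\,\big(\Gamma^{-1}W\Gamma W^*\big)\,V(0).
$$
The expression in parentheses is (3) applied to $g_{k-1}$, with $p=Wp_0W^*$. The range of $p$ is spanned by $(a,b)^{\mathsf T}$, which equals $(c/|c|,0)^{\mathsf T}$ near infinity. It therefore has degree $\pm1$ on $S^2$.

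Conjugation by $V(0)$ does not change the class in $K^{-1}$. Indeed, $V(0)$ is a map from a Euclidean space to $GL_{2^k}(\mathbb C)$, so it is homotopic to the constant $1$. Hence $[g_n]$ is obtained from $[e^{i\theta}]$ by $n$ Bott isomorphisms, and it generates the group in (4). $\square$

*Proof of Theorem A.* The form $\alpha$ is closed. By Lemma 2, its integral over a generator of $\pi_1(G)$ is
$$2\pi i\,(2\pi)^{-n}[\varepsilon^n]\,w(U_n)=2\pi i .$$
Since $G$ is connected, $\det_a$ is well defined. It is smooth, since locally one can integrate along line segments. It winds once along the generator, so its class generates $H^1(G;\mathbb Z)=\operatorname{Hom}(\pi_1G,\mathbb Z)$. Finally, integrating (2) along the product of a path from $1$ to $g$ and a path from $1$ to $h$ gives $\det_a(g*h)=\det_a(g)\det_a(h)$. $\square$

## 4. Proof of Theorem B

In §4.1 and §4.2 we work on one fibre and omit $y$ from the notation.

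### 4.1 Lifting invertible perturbations

Multiplying the block matrices gives, by induction,
$$
\Phi(T;u)^*\Phi(T;u)=\Phi(T;u)\Phi(T;u)^*=|u|^2+\Delta_T,\tag{7}
$$
where $\Delta_T$ is the direct sum of $2^{n-1}$ copies of $T^*T\oplus TT^*$. Thus, if $T$ is elliptic of order one or is a number, $\Phi(T;u)$ is invertible whenever $u\neq0$ or $T$ is invertible.

Let $\mathcal Q$ be the set of invertible smoothing perturbations of $D$. It is nonempty because $D$ has index zero. Put $\chi(u)=b(c_1)\cdots b(c_n)$, and for $T\in\mathcal Q$ define
$$
S(T)(u)=\Phi\big((1-\chi(u))D+\chi(u)T;\,u\big).\tag{8}
$$
Since $\chi(0)=1$, this is invertible for every $u$. It differs from $D_n$ by a compactly supported family of smoothing operators. So $S(T)\in\mathcal P$.

For completeness, (7) also shows that $\mathcal P$ is a single $G$-orbit, as the definition of $\operatorname{Det}_a$ requires. For large $u$, the leading term of any $S\in\mathcal P$ is a rapidly decreasing perturbation of $D_n(u)$, whose pointwise inverse is $(|u|^2+\Delta_D)^{-1}D_n(u)^*$. Hence the coefficients of $S^{\pm1}$, and all their derivatives, have polynomially bounded Sobolev operator norms. Such families multiply $\mathcal A$ into itself. Therefore $S*G\subset\mathcal P$, and
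$$S^{-1}*S'=1+S^{-1}*(S'-S)\in G\qquad(S,S'\in\mathcal P).$$
The fibre used in [MR1] is a $G$-orbit contained in $\mathcal P$, so it equals $\mathcal P$.

### 4.2 The two determinants have the same winding

For $T,T'\in\mathcal Q$, define
$$
R(T,T')=\frac{\det_a\big(S(T)^{-1}*S(T')\big)}{\det(T^{-1}T')},
$$
where the denominator is the Fredholm determinant. Both determinants are multiplicative, so
$$
R(T,T')\,R(T',T'')=R(T,T'').\tag{9}
$$

**Lemma 3.** *The space $\mathcal Q$ is connected, and $R(T,\cdot)$ has winding number zero on every loop in $\mathcal Q$.*

*Proof.* Multiplication by $T$ identifies the group of invertible elements of $1+\Psi^{-\infty}$ with $\mathcal Q$. By the approximation argument of §2.2, this group has the homotopy groups of $GL_\infty(\mathbb C)$. So $\mathcal Q$ is connected, and any loop on which the Fredholm determinant winds once generates $\pi_1(\mathcal Q)$.

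By (9), the winding numbers of $R(T,\cdot)$ do not depend on $T$. After rescaling $T$ on one eigenline of $T^*T$, we may assume that $T^*Tv=v$ for a smooth unit section $v$. With respect to the orthogonal splittings $v^\perp\oplus\mathbb Cv$ and $(Tv)^\perp\oplus\mathbb C\,Tv$, we have $T=T^\perp\oplus1$. The loop
$$T(\theta)=T^\perp\oplus e^{i\theta}$$
generates $\pi_1(\mathcal Q)$, and $\det(T^{-1}T(\theta))=e^{i\theta}$. We must show that $\det_a$ winds once along $S(T)^{-1}*S(T(\theta))$.

*First homotopy.* In (8), move $D$ along a straight line to its smoothing perturbation $T^\perp\oplus0$. Invertibility is preserved, by (7). The difference $S(T(\theta))-S(T)$ stays smoothing and compactly supported. So we obtain a homotopy of the loop $S(T)^{-1}*S(T(\theta))$ in $G$. At its end, $S(T(\theta))$ has become
$$
\Phi(T^\perp;u)\oplus L(\theta),\qquad L(\theta)=\Phi\big(\chi(u)e^{i\theta};u\big).
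$$
The first summand does not depend on $\theta$. The required winding number is therefore $(2\pi)^{-n}[\varepsilon^n]\,w(L)$.

*Second homotopy.* At $\varepsilon=0$, each $U_k$ is unitary. Also, $\Phi_k$ is real-linear in all its arguments jointly. So (5) gives, by induction,
$$
U_n\big|_{\varepsilon=0}=\Phi\big(\chi(u)e^{i\theta};\,c_1',\dots,c_n'\big),\qquad
c_j'=a(c_j)\,b(c_{j+1})\cdots b(c_n).
$$
Each $c_j'$ is a nonnegative multiple of $c_j$. The leading term of $(1-s)L+sU_n$ is
$$\Phi\big(\chi(u)e^{i\theta};\,(1-s)u+su'\big),\qquad u'=(c_1',\dots,c_n').$$
For $0\le s<1$, the vector $(1-s)u+su'$ vanishes only at $u=0$, where $\chi=1$. So this matrix is invertible by (7). For $s=1$ it is unitary. Thus $(1-s)L+sU_n$ is a homotopy of matrix loops, and $w(L)=w(U_n)$. By (6), the winding number is $1$. $\square$

By Lemma 3, $R(T,\cdot)$ has a unique continuous logarithm $\ell(T,\cdot)$ with $\ell(T,T)=0$. It satisfies
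$$
\ell(T,T')+\ell(T',T'')=\ell(T,T'').\tag{10}
$$
Indeed, as functions of $T''$, both sides are continuous logarithms of $R(T,T'')$, and they agree at $T''=T'$.

### 4.3 Gluing

Recall Quillen's bundle [Q, BF]. Over the open set where $\lambda>0$ is not an eigenvalue of $D^*D$, let $H_\lambda^+$ and $H_\lambda^-$ be the bundles spanned by the eigensections of $D^*D$ and $DD^*$ with eigenvalues below $\lambda$. On this set,
$$\operatorname{Det}(D)=\operatorname{Hom}(\Lambda^{\rm top}H^+_\lambda,\Lambda^{\rm top}H^-_\lambda).$$
One passes from $\lambda$ to $\mu>\lambda$ by tensoring with the top exterior power of $D$ on the eigenspaces in between.

The bundles $H^\pm_\lambda$ have equal rank, because the index is zero. A local isomorphism $\varphi:H_\lambda^+\to H_\lambda^-$ gives both a frame and a smooth local section of $\mathcal Q$:
$$\sigma=\Lambda^{\rm top}\varphi,\qquad T=\varphi\oplus D|_{(H^+_\lambda)^\perp}.$$
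Raising $\lambda$ and extending $\varphi$ by $D$ changes neither $\sigma$ nor $T$.

Cover $B$ by finitely many open sets $O_i$ carrying such pairs $(\sigma_i,T_i)$. Comparing two pairs at a common value of $\lambda$ gives
$$
\sigma_j=\det(T_i^{-1}T_j)\,\sigma_i.\tag{11}
$$
By the definition of $R$, the frames $[S(T_i)]$ of $\operatorname{Det}_a(D_n)$ satisfy
$$
[S(T_j)]=e^{\ell_{ij}}\det(T_i^{-1}T_j)\,[S(T_i)],\qquad \ell_{ij}=\ell(T_i,T_j).\tag{12}
$$

The functions $\ell_{ij}$ are smooth. To see this near $y_0$, join $T_i(y_0)$ to $T_j(y_0)$ by a polygonal path in $\mathcal Q_{y_0}$, and extend its intermediate vertices to smooth local sections. For $y$ near $y_0$, the resulting path from $T_i(y)$ to $T_j(y)$ still consists of invertible operators. Then $\ell_{ij}(y)$ is the integral of $d\log R(T_i(y),\cdot)$ along it, which depends smoothly on $y$.

Let $(\rho_k)$ be a partition of unity subordinate to $(O_k)$, and put $h_i=\sum_k\rho_k\ell_{ki}$ on $O_i$. By (10), $h_j-h_i=\ell_{ij}$. By (11) and (12), the local isomorphisms
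$$
\sigma_i\longmapsto e^{-h_i}\,[S(T_i)]
$$
agree on overlaps. They define a smooth isomorphism $\operatorname{Det}(D)\to\operatorname{Det}_a(D_n)$. This proves Theorem B. $\square$
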